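\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\E{E}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\newcommand\D{{\mathcal D}}
\newcommand\Gm{{\mathbb G_{\mathrm m}}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\sca}[1]{\langle #1 \rangle}

\title{Locally isotropic Steinberg groups of rank $2$ \\ over LG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group scheme of local isotropic rank at least $2$ over an LG-ring $K$, for example over a semi-local ring. We construct its Steinberg group as an abstract group and show that it is a crossed module over $G(K)$, naturally in $K$. In particular, the $\mathrm K_2$-functor is central. Neither global isotropy nor any condition on the residue fields is needed. The group is presented by the Steinberg relations whenever $G$ has an isotropic pinning of rank at least $2$, and in rank at least $3$ it is the group constructed by Voronetsky. This solves a problem posed by him. We also show that in rank $2$ the crossed module structure need not be unique.
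\end{abstract}

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $K$. Its local isotropic rank is the least isotropic rank of the localizations $G_{\mathfrak m}$ at maximal ideals. When this rank is at least $2$, Voronetsky \cite{elem} defined a normal elementary subgroup $\E_G(K) \leq G(K)$. When it is at least $3$, he constructed in \cite{st1} the Steinberg group $\St_G$ and proved that it is a crossed module over $G$, so that $\mathrm K_2^G = \Ker(\St_G \to G)$ is central. There $\St_G$ is a group object in a completion of the category of presheaves. The sequel \cite{st2} shows that it always gives an abstract group.

In rank $2$ centrality fails over general rings, even for Chevalley groups, by the work of Wendt \cite{wendt}. It was proved by Stein \cite{stein} for Chevalley groups over semi-local rings generated by their units, by Deodhar \cite{deodhar} for isotropic groups over fields, and by Stavrova \cite{stavrova} for simply connected isotropic groups over local rings. The introduction to \cite{st1} asks whether in rank $2$ the Steinberg group functor can be defined over semi-local rings, or more generally over LG-rings, and whether it is naturally a crossed module over $G$. It also raises the question whether the crossed module structure is unique.

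We answer the first question positively in full generality. By theorem \ref{main}, for \textit{every LG-ring $K$ and every $G$ of local isotropic rank at least $2$} there is a canonical crossed module
\[
	\St_G(K) \to G(K)
\]
of abstract groups with the image $\E_G(K)$. It is functorial in $K$ and commutes with direct limits. If $G$ has an isotropic pinning of rank at least $2$, then $\St_G(K)$ is presented by the Steinberg relations of this pinning, whichever pinning is chosen. The group is defined by a universal property that makes sense over any ring, and in rank at least $3$ the group from \cite{st1, st2} has the same property over any ring (proposition \ref{rank-three}). The question on uniqueness has a negative answer, already for $\mathrm{PGSp}_4$ over $\mathbb Z / 4$ (proposition \ref{non-unique}).

The hypothesis on $K$ cannot be dropped because of Wendt's examples, and we claim nothing in rank $2$ for other rings. The bound $2$ cannot be lowered, since in rank $1$ the Steinberg relations present a free product.

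For a single global pinning the crossed module property follows quickly from the Gauss decomposition (lemma \ref{gauss}). But such a pinning may be absent even over a semi-local ring. For instance, let $K$ be the semi-local ring of the union of a line and a conic at their two common points. It has a connected double cover that is trivial Zariski locally. The corresponding quasi-split group $\mathrm{SU}_3$ is locally $\mathrm{SL}_3$, but it has no split torus of rank $2$.

So the Steinberg group has to be glued from its values on co-localizations of $K$, as in \cite{st1}. In rank $2$ this meets two obstacles. First, the local Steinberg groups must act on the co-local ones. In \cite{st1} this action comes from a presentation that omits one pair of opposite roots, and the proof of that presentation needs rank at least $3$. We construct the action by a homological argument away from the small residue fields, and then extend it across them by a commutator argument (theorem \ref{excision}). Second, the glued object is a priori only a pro-group. We show that the relevant cohomology of co-local unipotent groups stabilizes. Both steps rest on lemma \ref{weights}, a version of the ``many units'' argument of Nesterenko and Suslin \cite{ns}, in the form given by Schlichting \cite{schlichting}. Our version uses only units close to $1$ and allows finite residue fields.

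We collect the facts on groups with a pinning in \S 2. In \S 3 co-localizations are replaced by ordinary non-unital rings. The homological lemma is proved in \S 4 and the action is constructed in \S 5. In \S 6 we lift the unipotent radicals of locally defined parabolic subgroups. The main results are in \S 7.

\section{Isotropic reductive groups}

\subsection{Pinnings and parabolic subgroups}

Rings are commutative and unital. Algebras are commutative and may have no unit. A ring is an \textit{LG-ring} if every polynomial in several variables that takes an invertible value over each residue field at a maximal ideal takes an invertible value over the ring \cite{gn}. Equivalently, every polynomial whose values generate the unit ideal has an invertible value. Semi-local rings are LG-rings, and so are products and direct limits of LG-rings.

We fix a ring $K$ and a reductive group scheme $G$ over $K$ of local isotropic rank at least $2$. In this section $A$ is a unital $K$-algebra. For an affine group scheme $H$ over $A$ and an $A$-algebra $B$ we put $H(B) = \Ker(H(B \rtimes A) \to H(A))$. A \textit{crossed module} is a homomorphism $\delta \colon X \to H$ of groups together with an action of $H$ on $X$ such that $\delta(\up h x) = \up h{\delta(x)}$ and $\up{\delta(x)} y = x y x^{-1}$. Its kernel is central.

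By a \textit{pinning} over $A$ we mean an isotropic pinning of $G_A$ of rank at least $2$ in the sense of \cite[\S 2.2]{st1}. Thus it is a split torus $T \leq G_A$ with the following properties.
\begin{itemize}
	\item The non-zero weights of $T$ on the Lie algebra have free weight modules and form a root system $\Phi$, all of whose components have rank at least $2$.
	\item The torus $T$ centralizes no simple factor of a geometric fiber.
	\item For every root $\alpha$ some $w_\alpha \in U_\alpha(A)\, U_{-\alpha}(A)\, U_\alpha(A)$ normalizes $T$ and permutes the root subgroups by the reflection $s_\alpha$.
\end{itemize}
We denote a pinning by $\Phi$, the centralizer of $T$ by $L$, and write $\Phi \subseteq \Phi'$ if $T \leq T'$. Since $U_{2 \alpha} \leq U_\alpha$, only indivisible roots are used as indices. A \textit{$\Phi$-parabolic} subgroup is the parabolic subgroup $P = U_P \rtimes M_P$ of a constant cocharacter of $T$, where $M_P \geq L$. Its unipotent radical $U_P$ is a product of root subgroups, so it is an affine space with $T$-homogeneous coordinates.

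Over a local ring $A$ we use the following facts from \cite[XXVI, \S\S 5--7]{sga3}. Every pinning is contained in a maximal one. Two maximal pinnings are conjugate by $G(A)$, and by $L(A)$ if both contain $\Phi$. If $\Phi$ is maximal, then every pair $P \leq Q$ of parabolic subgroups is conjugate to a pair of $\Phi$-parabolic ones. All such data are finitely presented, so they extend from a local ring at a prime ideal to a Zariski neighborhood.

Let $e > 0$ annihilate the center of the simply connected cover of $[G, G]$. A coroot $\alpha^\vee$ is a cocharacter of the adjoint group, and $e \alpha^\vee$ lifts uniquely to the simply connected cover. This gives a cocharacter $\kappa_\alpha$ of $G_A$, central in $L$ and inverted by $w_\alpha$. For a $\Phi$-parabolic $P$ put
\begin{equation} \label{lambda}
	\lambda_P(t) = \prod_{U_\alpha \leq U_P} \kappa_\alpha(t)^2 = \prod_{U_\alpha \leq U_P} [\kappa_\alpha(t), w_\alpha].
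\end{equation}
This cocharacter is central in $M_P$, so it lies in every parabolic subgroup contained in $P$. Its weights on the coordinates of $U_P$ lie between $1$ and a number $d$ depending only on the dimensions of the fibers of $G$. Put
\[
	m = 2 d + 1, \qquad q = 2^m.
\]
A maximal ideal is \textit{small} if its residue field has fewer than $q$ elements.

If a cocharacter acts on a unipotent group with non-negative weights, then the action extends to the multiplicative monoid. We denote the endomorphism given by a scalar $z$ by $\sca z$. On $U_P$ we use $\lambda_P$ unless stated otherwise.

\subsection{Steinberg groups}

Let $\Phi$ be a pinning over $A$ and $B$ be an $A$-algebra. The group $\St(B) = \St_\Phi(B)$ is generated by the groups $U_\alpha(B)$ subject to the commutator formulae for all pairs of roots that are not anti-parallel. Equivalently, it is the colimit of the groups $U_P(B)$ over all $\Phi$-parabolic $P$ along the inclusions. Indeed, such a pair of roots is positive on some chamber, and the chambers where $\alpha$ is positive are connected through walls where $\alpha$ is positive. We regard $U_P(B)$ as a subgroup of $\St(B)$ and write $\E(B)$ for the image of $\St(B)$ in $G(B)$.

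Call $B$ \textit{divisible} if for every $k$ every finite subset of $B$ lies in $\varepsilon^k B$ for some $\varepsilon \in B$. Unital algebras are divisible.

We need the formula behind \cite[lemmas 1(5) and 7]{st1}. Let $\alpha$ and $\beta$ be \textit{neighbors}, i.e. linearly independent non-orthogonal roots with no roots strictly between them. Let $\gamma = s_\beta(\alpha)$ and let $U'$ be the product of $U_\gamma$ and the root subgroups strictly between $\alpha$ and $\gamma$. Write $w = w_{-\beta} = a b c$ with $a, c \in U_{-\beta}(A)$ and $b \in U_\beta(A)$. The group $U_{-\beta}$ commutes with $U_\gamma$ and acts trivially on $U_\alpha U' / U'$. Hence $[b, v] \equiv \up w v$ modulo $U'$ for $v \in U_\gamma$. Applying $\sca z$ for a cocharacter of $T$ that vanishes on $\gamma$ and is positive on $\beta$, we get
\begin{equation} \label{elim}
	\sca z p = \bigl[ \sca z b, \up{w^{-1}} p \bigr] \prod_\eta f_\eta(z, p) \qquad (z \in B,\ p \in U_\alpha(B))
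\end{equation}
in $\St(B)$. Here $\eta$ runs over the roots strictly between $\alpha$ and $\gamma$, and $f_\eta(z, p) \in U_\eta(B)$ are polynomial over $A$ without constant terms. If $B$ is divisible, then every element of $U_\alpha(B)$ has the form $\sca z p$.

\begin{lemma} \label{generation}
	Let $B$ be divisible.
	\begin{enumerate}
		\item If a subspace $V \leq \mathbb R \Phi$ contains no component of $\Phi$, then $\St(B)$ is generated by $U_\beta(B)$ for $\beta \notin V$.
		\item For any minimal $\Phi$-parabolic $P$ the group $U_P(B)$ maps onto the abelianization of $\St(B)$.
		\item The group $\E(A)$ normalizes $\E(B)$, and $\lambda_P(\Gm(B)) \leq \E(B)$ for all $\Phi$-parabolic $P$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Every root $\alpha \in V$ has a neighbor outside $V$ by \cite[lemma 6(1)]{st1}, so the first claim follows from (\ref{elim}).

	Let $\alpha$ be a simple root of a positive system $\Pi$. Take another simple root $-\beta$ not orthogonal to $\alpha$. Then $\beta$ is a neighbor of $\alpha$, and all $\eta$ in (\ref{elim}) lie in $\Pi \cap s_\alpha(\Pi)$. So the image of $U_\Pi(B)$ in the abelianization is contained in the image of $U_{s_\alpha(\Pi)}(B)$. Thus this image is independent of $\Pi$, which proves the second claim.

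	The group $U_\alpha(A)$ normalizes $\E(B)$ by the first claim with $V = \mathbb R \alpha$. Since $[L(B), U_\alpha(A)] \leq U_\alpha(B)$, the groups $L(B)$ and $\E(A)$ commute modulo $\E(B)$. It remains to use (\ref{lambda}).
\end{proof}

\begin{lemma} \label{refine}
	If $\Phi \subseteq \Phi'$ and $B$ is unital, then $\St_\Phi(B) \to \St_{\Phi'}(B)$ is an isomorphism.
\end{lemma}
\begin{proof}
	Let $V$ be the kernel of the restriction $u \colon \mathbb R \Phi' \to \mathbb R \Phi$. The group $\St_\Phi(B)$ is generated by the root subgroups with roots from $\Phi' \setminus V$. Its relations are the commutator formulae for the pairs whose images under $u$ are not anti-parallel. For a component $\Psi \subseteq \Phi'$ let $S_\Psi$ be the group with the analogous presentation on $\Psi \setminus V$.

	The adjoint group is a product of factors corresponding to the components $\Psi$. So $u(\Psi) \setminus \{0\}$ is non-empty and stable under the Weyl group of $\Phi$, and it spans a space of dimension at least $2$. Under this condition $S_\Psi \to \St_\Psi(B)$ is an isomorphism. This is trivial if $\Psi$ has rank $2$. Otherwise it is the root elimination theorem \cite[proposition 1]{st1} for $s = 1$, evaluated at $B$.

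	Since $\St_{\Phi'}(B) = \prod_\Psi \St_\Psi(B)$, it remains to check that the images of distinct $S_\Psi$ in $\St_\Phi(B)$ commute. Take a root $\gamma \notin \Psi \cup V$. By lemma \ref{generation}(1) the group $S_\Psi$ is generated by the root subgroups of those $\beta \in \Psi$ for which $u(\beta) \notin \mathbb R u(\gamma)$. They commute with the root subgroup of $\gamma$ by the defining relations.
\end{proof}

\subsection{Gauss decomposition}

We call $B$ a \textit{Gauss algebra} if
\[
	M_P(B) = U^+(B)\, U^-(B)\, U^+(B)\, L(B)
\]
for every $\Phi$-parabolic $P$, including $P = G_A$, and every choice of positive roots of $M_P$. Here $U^\pm$ are the products of the positive and of the negative root subgroups of $M_P$. LG-rings are Gauss algebras \cite{gn}, see also the proof of lemma \ref{coloc}(3). The next proof follows \cite[lemma 11]{st1}; the idea goes back to \cite{stein, deodhar, stavrova}.

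\begin{lemma} \label{gauss}
	Let $B \to B'$ be a homomorphism from a Gauss algebra to a divisible algebra. There is a unique action of $G(B)$ on $\St(B')$ such that $P(B)$ acts on $U_P(B')$ by conjugation for every $\Phi$-parabolic $P$. Elements of $\St(B)$ act as the conjugations by their images in $\St(B')$. In particular, $\St(B) \to G(B)$ is a crossed module for every divisible Gauss algebra $B$.
\end{lemma}
\begin{proof}
	The group $\mathcal G = \St(B) \rtimes L(B)$ acts on $\St(B')$ and maps onto $G(B)$. Let $\mathcal G_\alpha$ be its subgroup generated by $L(B)$ and $U_{\pm \alpha}(B)$. If $U_{\pm \alpha} \leq P$, then $\mathcal G_\alpha$ acts on $U_P(B')$ through $G(B)$. These subgroups $U_P(B')$ generate $\St(B')$ by lemma \ref{generation}(1). This gives the uniqueness. It also shows that the action factors through the quotient $\overline{\mathcal G}$ of $\mathcal G$ by the normal closure of all $\Ker(\mathcal G_\alpha \to G(B))$.

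	For a positive system $\Pi$ consider the subset $X_\Pi = U_\Pi\, U_{-\Pi}\, U_\Pi\, L$ of $\overline{\mathcal G}$, where we omit $B$. If $\alpha \in \Pi$ is simple and $\Sigma = \Pi \setminus \mathbb R \alpha$, then
	\[
		X_\Pi = U_\Sigma\, U_{-\Sigma}\, U_\Sigma\, U_\alpha\, U_{-\alpha}\, U_\alpha\, L = U_\Sigma\, U_{-\Sigma}\, U_\Sigma\, \mathcal G_\alpha = X_{s_\alpha(\Pi)}.
	\]
	So $X_\Pi$ is independent of $\Pi$. It is then stable under left multiplication by all generators, and $X_\Pi = \overline{\mathcal G}$. If $u v u' l \in X_\Pi$ is trivial in $G(B)$, then so is $v\, (u'\, \up l u)\, l$. The uniqueness of the decomposition in the big cell gives $v = l = u' u = 1$. Hence $\overline{\mathcal G} = G(B)$. Finally, $P(B)$ acts as required because it is generated by $L(B)$ and root subgroups.
\end{proof}

Let $P \leq G_A$ be any parabolic subgroup. A \textit{frame} for $P$ consists of a pinning $\Phi' \supseteq \Phi$, a $\Phi'$-parabolic subgroup $P'$, and an element $h \in \St_\Phi(A)$ with $\up h{P'} = P$. For unital $B$ lemma \ref{refine} gives an embedding $x_{P'} \colon U_{P'}(B) \to \St_\Phi(B)$. So a frame determines a homomorphism
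\[
	\sigma_P \colon U_P(B) \to \St_\Phi(B), \qquad \sigma_P(\up h u) = h\, x_{P'}(u)\, h^{-1},
\]
natural in $B$.

\begin{lemma} \label{frames}
	Let $A$ be local. Then any two parabolic subgroups $P \leq Q$ have frames with the same $\Phi'$ and $h$. The homomorphism $\sigma_P$ is independent of the frame.
\end{lemma}
\begin{proof}
	For the first claim take a maximal $\Phi'$ and apply the Gauss decomposition to a conjugating element.

	By lemma \ref{gauss} the group $G(A)$ acts on $\St_\Phi(B)$ and on $\St_{\Phi'}(B)$, and by uniqueness these actions agree. The embedding $x_{P'}$ does not change when $\Phi'$ is enlarged. An element $l \in L(A)$ transforms it into the embedding associated with $\up l{\Phi'}$ and $\up l{P'}$. So we may fix a maximal $\Phi'$, and we have to show that $g \in G(A)$ transforms $x_{P'}$ into $x_{P''}$ whenever $P'$ and $P'' = \up g{P'}$ are $\Phi'$-parabolic.

	If $g \in P'(A)$, this is lemma \ref{gauss}. If $g = w_\alpha$ for $\alpha \in \Phi'$, then $g$ acts as the evident automorphism of $\St_{\Phi'}(B)$ permuting the root subgroups, since the two automorphisms agree on the roots outside $\mathbb R \alpha$. In general we multiply $g$ by Weyl elements so that $P'$ and $P''$ contain a common minimal parabolic subgroup. Then $P' = P''$ and $g \in P'(A)$.
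\end{proof}

\section{Co-localization}

\subsection{Germs}

A \textit{tower} is an inverse sequence $Y = (Y_n)$ of non-empty sets considered as a pro-set. A \textit{germ} from $Y$ to a set $X$ is a morphism of pro-sets, i.e. a map $Y_n \to X$ up to increasing the \textit{level} $n$.

For $s \in K$ let $K^{(s^n)}$ be the module $K$ with the multiplication $(a, b) \mapsto s^n a b$. The multiplications by $s$ turn these algebras into a tower $K^{(s^\infty)}$. A pointed affine $K_s$-scheme $H$ of finite presentation functorially gives a tower $H(K^{(s^\infty)})$, whose terms $H(K^{(s^n)})$ are defined for large $n$ \cite[\S 4.4]{st1}. If $H \leq G_{K_s}$ is a subgroup, then there is a canonical germ $H(K^{(s^\infty)}) \to G(K)$. We say that a property holds for \textit{deep} elements of $H$ if it holds on the image of $H(K^{(s^n)})$ in $G(K)$ for some $n$.

An \textit{atlas} is a finite covering $\Spec(K) = \bigcup_i \D(s_i)$ together with pinnings $\Phi_i$ over $K_{s_i}$. Atlases exist by the assumption on the local isotropic rank. We use the following result of \cite{elem}.
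\begin{itemize}
	\item[(E)] There is a normal subgroup $\E_G(K) \leq G(K)$, functorial in $K$ and commuting with direct limits. For every atlas and every sufficiently large $n$ it is generated by the images of $U_\alpha(K^{(s_i^n)})$, $\alpha \in \Phi_i$.
\end{itemize}

For a set $X$ let $X^\omega$ be the set of sequences in $X$ modulo eventual equality. For a tower put $\widehat Y = \varprojlim_n Y_n^\omega$. This functor preserves fiber products, and a germ $Y \to X$ induces a map $\widehat Y \to X^\omega$.

\begin{lemma} \label{transfer}
	\begin{enumerate}
		\item Two germs $Y \to X$ are equal if they induce the same map on $\widehat Y$. A germ takes values in $X' \subseteq X$ if the induced map takes values in ${X'}^\omega$.
		\item Let $\pi \colon Y' \to Y$ be a morphism of towers with surjective $\widehat \pi$. A map $\varphi \colon \widehat Y \to X^\omega$ is induced by a germ if $\varphi \circ \widehat \pi$ is.
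	\end{enumerate}
\end{lemma}
\begin{proof}
	Counterexamples $y_n \in Y_n$ for all $n$ form a counterexample in $\widehat Y$, and this proves (1). In (2) we may assume that $\pi$ is given by maps $\pi_n \colon Y'_n \to Y_n$. By (1) applied to $Y' \times_Y Y'$, a representative of the germ inducing $\varphi \circ \widehat \pi$ descends to $\pi_n(Y'_n)$ for some $n$. By (1) again, this set contains the image of some $Y_{n'}$.
\end{proof}

\subsection{The algebras $I_s$}

From now on $R = K^\omega$, so that $G(R) = G(K)^\omega$. If $K$ is an LG-ring, then so is $R$. For any $s \in R$ put
\[
	I_s = \Hom_R(R_s, R) = \{ (a_n)_{n \geq 0} \mid a_n \in R,\ a_n = s a_{n + 1} \}.
\]
This is the co-localization in the sense of Melkersson and Schenzel \cite{ms}. It is an $R_s$-algebra with the multiplication $a b = \delta(a) b$, where $\delta(a) = a_0 \in R$. If $\D(t) \subseteq \D(s)$, then there is a canonical homomorphism $I_t \to I_s$, and $I_1 = R$. For $s \in K$ the functor $Y \mapsto \widehat Y$ sends $H(K^{(s^\infty)})$ to $H(I_s)$. Note that $1 + a \in \Gm(I_s)$ if and only if $1 + \delta(a) \in R^\times$.

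The letters $\nu$, $\mu$, $\rho$ denote sequences of natural numbers tending to infinity, and $s^\nu \in R$ is computed termwise. Let $\varepsilon_s^\nu = (s^{\nu - n})_n \in I_s$, so $\varepsilon_s^\nu \varepsilon_s^\mu = \varepsilon_s^{\nu + \mu}$.

\begin{lemma} \label{coloc}
	\begin{enumerate}
		\item The maps $x \mapsto \varepsilon_s^\nu x$ identify $I_s$ with the direct limit of copies of $R$, or of $R_s$, along the multiplications by $s^{\nu - \mu}$ for $\mu \leq \nu$. In particular, $I_s$ is divisible.
		\item If $\D(s) = \bigcup_{i = 1}^r \D(s_i)$, then $I_s$ is the sum of the images of $I_{s_i}$. If $U$ is a group scheme over $R_s$ isomorphic to an affine space, then $U(I_s)$ is the product of the images of $U(I_{s_i})$. If $r = 2$, then $I_{s_1 s_2} = I_{s_1} \times_{I_s} I_{s_2}$.
		\item If $K$ is an LG-ring, then $I_s$ is a Gauss algebra for every pinning over $R_s$.
	\end{enumerate}
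\end{lemma}
\begin{proof}
	(1) Let $a \in I_s$ and represent $a_n$ by a sequence $(a_{n, k})_k$. For $\nu$ growing slowly enough the equations $a_n = s a_{n + 1}$ hold in the $k$-th terms for all $n < \nu_k$. Then $a = \varepsilon_s^\nu x$ with $x = (a_{\nu_k, k})_k$. Similarly, $\varepsilon_s^\nu x = 0$ implies $s^{\nu - \mu} x = 0$ for $\mu$ growing slowly enough. We may replace $R$ by $R_s$ because $s$ acts invertibly on the limit.

	(2) We may assume that $s_i = s u_i$ and $s^k \in \sum_i u_i R$. Then $s^{k r \mu} \in \sum_i u_i^\mu R$. The image of $\varepsilon_{s_i}^\mu$ is $u_i^\mu \varepsilon_s^\mu$, so the sum of the images contains $\varepsilon_s^{(k r + 1) \mu}$ for all $\mu$. By (1) this sum is $I_s$. Hence the iterated semi-direct product of the algebras $I_{s_i}$ maps onto $I_s$, which gives the claim on $U$. For $r = 2$ apply $\Hom_R(-, R)$ to the exact sequence $R_s \to R_{s_1} \oplus R_{s_2} \to R_{s_1 s_2} \to 0$.

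	(3) Let $\Delta(g)$ be the determinant of the diagonal block of $\mathrm{Ad}(g)$ corresponding to $\mathrm{Lie}(U^+)$. By the Bruhat decomposition, the big cell $U^- L\, U^+ \subseteq M_P$ is the locus where $\Delta$ is invertible. Given $g \in M_P(I_s)$, choose $\varepsilon \in I_s$ with $\Delta(g) \in 1 + \varepsilon I_s$. Let $u(y) \in U^+(I_s)$ have the coordinates $\varepsilon y_j$ for $y_j \in R$. Applying $\delta$ to the coefficients of $\Delta(u(y) g) \in 1 + I_s[y]$ we get a polynomial over $R$.

	This polynomial has an invertible value modulo every maximal ideal $\mathfrak m$. If $\delta(\varepsilon) \in \mathfrak m$, take $y = 0$. Otherwise $s \notin \mathfrak m$, the element $u(y)$ runs over $U^+(R / \mathfrak m)$, and we use the Gauss decomposition over a field \cite[XXVI, corollary 5.2]{sga3}. So $u(y) g$ lies in the big cell for some $y$.
\end{proof}

The next lemma is a form of the cosheaf property \cite[lemma 13]{st1}. We prove it by Quillen's patching argument.

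\begin{lemma} \label{glue}
	Let $\D(s) = \bigcup_i \D(s_i)$ and $U$ be as in lemma \ref{coloc}(2). Suppose that homomorphisms $\tau_i \colon U(I_{s_i}) \to X$ agree on all $U(I_{s_i s_j})$ and satisfy $\up{\tau_j(v)}{\tau_i(u)} = \tau_i(\up v u)$. Then they factor through a unique homomorphism $U(I_s) \to X$.
\end{lemma}
\begin{proof}
	Consider the set of $t \in R$ such that some homomorphism $\tau^t \colon U(I_{s t}) \to X$ agrees with $\tau_i$ on $U(I_{s_i t})$ for all $i$. Such $\tau^t$ is unique by lemma \ref{coloc}(2). The set contains all $s_i$ and is closed under taking multiples, so it suffices to show that it is closed under addition.

	Let $t = t_1 + t_2$ for $t_1$, $t_2$ from this set and put $r_j = s t t_j$, so $\D(s t) = \D(r_1) \cup \D(r_2)$. The homomorphisms $\tau^{t t_1}$ and $\tau^{t t_2}$ satisfy both conditions of the lemma, as can be checked on generators. So they define a homomorphism on $U(I_{r_1}) \rtimes U(I_{r_2})$ killing the pairs $(u, u^{-1})$ for $u \in U(I_{r_1 r_2})$. By lemma \ref{coloc}(2) these pairs form the kernel of a surjection onto $U(I_{s t})$.
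\end{proof}

\section{Homology of unipotent groups}

A \textit{weighted group} over $K$ is a group $N$ with an action $a \mapsto \sca a$ of the multiplicative monoid of $K$ and an invariant central series with factors $N_1, \ldots, N_d$. We require that $N_j$ is a $K$-module on which $\sca a$ acts as $a^j$. The groups $U_P(B)$ are weighted, being filtered by the weights of the coordinates.

Let $\Lambda$ be an abelian group acting on $N$ through a homomorphism $\Lambda \to K^\times$, and let $Z$ be an abelian group with the trivial action. The monoid ring $\mathbb Z[K]$ acts on the relative groups
\[
	\mathcal H_i(N) = H_i(N \rtimes \Lambda, \Lambda; \mathbb Z), \qquad \mathcal H^i(N, Z) = H^i(N \rtimes \Lambda, \Lambda; Z).
\]
Consider a central extension of $N$ by $Z$ with a compatible action of $\Lambda$ that is trivial on $Z$. It has a class in $\mathcal H^2(N, Z)$, and this class vanishes if and only if there is a $\Lambda$-equivariant splitting. Two such splittings differ by an element of $\mathcal H^1(N, Z) = \Hom(N, Z)^\Lambda$.

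\begin{lemma} \label{weights}
	There is a number $k$, depending only on $d$, with the following property. Let $K$ be an LG-ring and $a \in K$. Then there are $c \in \mathbb Z[K]$ and finitely many units in $1 + a K$ such that
	\[
		\sca a^k = \sca a^{k + 1} c
	\]
	on $\mathcal H_i(N)$ and $\mathcal H^i(N, Z)$ for $i = 1, 2$, for all $N$ and $Z$, and for all $\Lambda$ whose image contains these units. If $\D(a)$ contains no small maximal ideals, then we may take $c = 0$.
\end{lemma}
\begin{proof}
	For $y_1, \ldots, y_m \in K$ and $S \subseteq \{1, \ldots, m\}$ write $y_S = \sum_{i \in S} y_i$. Let $\mathfrak d \leq \mathbb Z[K]$ be the ideal generated by $\sca 0$ and by all the differences
	\begin{equation} \label{diff}
		\sum_S (-1)^{|S|} \sca{y + y_S}.
	\end{equation}
	It annihilates $N_j$ and $N_j \otimes_{\mathbb Z} N_l$, because there $\sca y$ is a polynomial function of $y$ of degree at most $2 d < m$. By the Hochschild--Serre spectral sequences of the central series, $H_1(N)$ and $H_2(N)$ have filtrations of bounded length whose factors are subquotients of these modules. Next, $\mathcal H_i(N)$ is filtered by subquotients of $H_p(\Lambda, H_{i - p}(N))$ for $p < i$. The elements $\sca t$ with $t$ from the image of $\Lambda$ act trivially on the latter groups, since $\Lambda$ is abelian.

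	Let $\mathfrak k$ be the ideal generated by $\mathfrak d$ and all such $\sca t - 1$. A power of $\mathfrak k$ with the exponent depending only on $d$ annihilates $\mathcal H_i(N)$, and also $\mathcal H^i(N, Z)$ by the universal coefficient theorem. So it suffices to prove that $\sca a^{m + 1} \in \sca a^{m + 2} \mathbb Z[K] + \mathfrak k$, and that $\sca a^m \in \mathfrak k$ in the absence of small ideals. We compute modulo $\mathfrak k$ as if all units from $1 + a K$ were available. The resulting relation involves only finitely many of them.

	Take $b \in a K$ such that $\D(b)$ contains no small maximal ideals. We claim that
	\begin{equation} \label{one}
		\sca{1 + z} = 1 \quad \text{for all } z \in b K.
	\end{equation}
	The polynomial $\prod_{S \neq \varnothing} (1 + z + b x_S)$ in $x_1, \ldots, x_m$ has a non-zero value over every $K / \mathfrak m$. This is clear if $b \in \mathfrak m$. Otherwise we choose the $x_j$ one by one, each time avoiding fewer than $q$ values. So all the factors are units for some $x_j \in K$, and (\ref{diff}) gives $\sca{1 + z} = -\sum_{S \neq \varnothing} (-1)^{|S|} = 1$.

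	Put $y_i = a^i$. If $\D(a)$ contains no small ideals, take $b = a$. Then $\sca{y_S} = \sca a^{\min S}$ for $S \neq \varnothing$ by (\ref{one}). In (\ref{diff}) with $y = 0$ the terms with $\min S = j$ cancel for each $j < m$, so $\sca a^m = 0$.

	In general take $f = 1 - a^{q!}$, $b = a f$, and $y = a^{m + 1}$. For $S \neq \varnothing$ we have $y + y_S = a^{\min S} w_S$ with $w_S \in 1 + a K$. The element
	\[
		z = -a^{m + 1} f \prod_{S \neq \varnothing} w_S
	\]
	lies in $(y + y_S) b K$, so $\sca{y + z + y_S} = \sca{y + y_S}$ for $S \neq \varnothing$ by (\ref{one}). Comparing (\ref{diff}) for $y$ and for $y + z$ we get $\sca y = \sca{y + z}$. Finally, $y + z \in a^{m + 2} K$.
\end{proof}

\section{Crossed module structure}

The following theorem is the rank $2$ counterpart of \cite[lemma 12]{st1} and of Tulenbaev's lifting property \cite{tulenbaev}. In its proof we often use that two homomorphisms from a perfect group to a central extension coincide if they coincide modulo the central subgroup.

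\begin{theorem} \label{excision}
	Let $K$ be an LG-ring, $s \in R$, and $\Phi$ be a pinning over $A = R_s$. Then $\St(A)$ acts on $\St(I_s)$ in such a way that $U_\alpha(A)$ acts on $U_P(I_s)$ by conjugation whenever $P$ is $\Phi$-parabolic and $U_\alpha \leq P$. The canonical map
	\[
		\St(I_s) \rtimes \St(A) \to \St(I_s \rtimes A)
	\]
	is an isomorphism.
\end{theorem}
\begin{proof}
	Put $I = I_s$. By lemmas \ref{gauss} and \ref{coloc} the homomorphism $\St(I) \to G(I)$ is a crossed module. The second claim follows from the first one: the map is a homomorphism by lemma \ref{generation}(1), and the decompositions $U_P(I \rtimes A) = U_P(I) \rtimes U_P(A)$ give its inverse.

	\medskip
	\textit{Step 1: no small ideals.} Suppose that $\D(s)$ contains no small maximal ideals of $R$. Let $\Lambda = \Gm(I)$ act on $U_P(I)$ by $\lambda_P$. By lemma \ref{coloc}(1) the group $U_P(I)$ is the direct limit of copies of $U_P(A)$ along $\sca{s^{\nu - \mu}}$. If $\nu - \mu \geq k \rho$, then this endomorphism kills $\mathcal H_1$ and $\mathcal H_2$, by lemma \ref{weights} applied to $s^\rho \in R$. Therefore
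	\begin{equation} \label{vanish}
		\mathcal H_1(U_P(I)) = \mathcal H_2(U_P(I)) = 0.
	\end{equation}
	Since $\lambda_P(\Lambda) \leq \E(I)$ acts on $\St(I)$ by inner automorphisms, the group $\St(I)$ is perfect.

	Let $\widetilde E$ be the universal central extension of $\E(I)$. The group $G(I) = \E(I)\, L(I)$ acts on it, and $\lambda_P(\Lambda)$ fixes the kernel. By (\ref{vanish}) there is a unique $\lambda_P(\Lambda)$-equivariant lift $U_P(I) \to \widetilde E$. By uniqueness it is $M_P(I)$-equivariant, so it restricts to the lift of $U_Q(I)$ for $Q \geq P$. These lifts define a homomorphism $\St(I) \to \widetilde E$ over $\E(I)$. Hence $\St(I)$ is itself the universal central extension.

	It follows that the action of $\E(A)$ on $\E(I)$ lifts to $\St(I)$. If $c \in \E(A) \cap P(A)$, then $c$ normalizes $P(I)$. So $c$ transforms the inclusion $U_P(I) \to \St(I)$ into another $P(I)$-equivariant lift, which is the same lift by (\ref{vanish}). This proves the theorem in the present case.

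	Moreover, \textit{$\E(A)$ acts trivially on the kernel of $\St(I) \to G(I)$}. Indeed, this kernel is central in $\St(I \rtimes A) = \St(I) \rtimes \St(A)$ by lemma \ref{gauss} applied to $I \to I \rtimes A$.

	\medskip
	\textit{Step 2: the action of root elements.} Now let $s$ be arbitrary. Put
	\[
		f = 1 - s^{q!}, \qquad J = I_{s f}, \qquad C = A \otimes_R I_f.
	\]
	Step 1 applies to $J$. Thus $\St(J)$ is perfect and $\E(A)$ acts on it, trivially on $Z = \Ker(\St(J) \to G(J))$.

	Fix a root $\alpha$, and let $P$ run over the minimal $\Phi$-parabolic subgroups containing $U_\alpha$. The free product $F$ of the groups $U_P(I)$ maps onto $\St(I)$ by lemma \ref{generation}(1). For $c \in U_\alpha(A)$ we need an endomorphism $\varphi_c$ of $\St(I)$ acting on all these $U_P(I)$ as the conjugation by $c$. Since $\D(s) \cup \D(f) = \Spec(R)$, we have $A = \delta(I) + \delta(C)$ by lemma \ref{coloc}(2). So $U_\alpha(A)$ is the product of the images of $U_\alpha(I)$ and $U_\alpha(C)$. For the elements of $U_\alpha(I)$ we take inner automorphisms. It remains to deal with $U_\alpha(C)$.

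	The termwise multiplication $I_f \times I_s \to I_{s f}$ gives a pairing $C \times I \to J$. Make $D = J \oplus I \oplus C$ an $A$-algebra using this pairing, the multiplications on the summands, and the actions of $I$ and $C$ on $J$ via $\delta$. Then $J$ is an ideal and $D / J = I \times C$. Choose one of the subgroups $P$, say $P_0$, and put
	\[
		\Gamma = \bigl\langle U_\alpha(C),\ \lambda_{P_0}(\Gm(I_f)) \bigr\rangle \leq G(C) \leq G(D).
	\]
	This group normalizes each $U_P(J \oplus I) = U_P(J) \rtimes U_P(I)$ and acts trivially on the quotient $U_P(I)$. Also $\delta(\Gamma) \leq \E(A)$, so $\Gamma$ acts on $\St(J)$. The two actions agree on $U_P(J)$ by step 1.

	The group $F$ acts on $\St(J)$ through $\E(A)$, and $\mathcal W = \St(J) \rtimes F$ contains all $U_P(J \oplus I)$. We claim that the above actions of $\Gamma$ combine to an action on $\mathcal W$. The only relation to check is
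	\[
		\gamma(u)\, \gamma(x)\, \gamma(u)^{-1} = \gamma(\up u x) \qquad (\gamma \in \Gamma,\ u \in U_P(I),\ x \in \St(J)).
	\]
	Its sides are homomorphisms in $x$ that agree in $G(J)$, so it holds because $\St(J)$ is perfect. For the same reason $\St(J) \to \St(I)$ and $F \to \St(I)$ combine to a homomorphism $\mathcal W \to \St(I)$.

	Take $r \in \Ker(F \to \St(I))$. For $\gamma \in \Gamma$ the element $o(\gamma) = \gamma(r)\, r^{-1}$ lies in $\St(J)$. It has trivial image in $G(D)$ because $r$ has, so $o(\gamma) \in Z$. Since $\Gamma$ fixes $Z$, the map $o \colon \Gamma \to Z$ is a homomorphism to an abelian group.

	But $U_\alpha(C) \leq [\Gamma, \Gamma]$. Indeed, apply lemma \ref{weights} to $N = U_\alpha(C)$, $\Lambda = \Gm(I_f)$, and $a = s f^\rho$. It shows that $\sca a^k N \leq [\Gamma, \Gamma]$. Every element of $N$ lies in $\sca a^k N$ for $\rho$ growing slowly enough, because $s$ acts invertibly on $C$.

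	Thus for $\gamma \in U_\alpha(C)$ the composition $F \xrightarrow{\gamma} \mathcal W \to \St(I)$ factors through $\St(I)$. This is the required $\varphi_{\delta(\gamma)}$.

	\medskip
	\textit{Step 3: the relations.} We have $\varphi_c \varphi_{c'} = \varphi_{c c'}$ for $c, c' \in U_\alpha(A)$, so all $\varphi_c$ are automorphisms. They lift the conjugations on $\E(I)$. Every defining relation of $\St(A)$ involves only roots of one minimal $\Phi$-parabolic $P$. The corresponding product $\varphi$ of the automorphisms $\varphi_c$ is trivial on $\E(I)$ and on $U_P(I)$. Then $x \mapsto \varphi(x)\, x^{-1}$ is a homomorphism from $\St(I)$ to its center killing $U_P(I)$. It is trivial by lemma \ref{generation}(2).
\end{proof}

\section{Lifting unipotent radicals}

A \textit{chart} over $K$ is a pair $(s, P)$, where $s \in K$ and $P \leq G_{K_s}$ is $\Phi$-parabolic for some pinning $\Phi$ over $K_s$. A \textit{coherent family} over $K$ with values in a group $X$ consists of homomorphisms $\tau_{s, P} \colon U_P(I_s) \to X$ for all charts. We require that $\tau_{t, Q}$ is the restriction of $\tau_{s, P}$ if $\D(t) \subseteq \D(s)$ and $P \leq Q$ over $K_t$. Charts and coherent families over $R$ are defined in the same way, with $s \in R$ and $P \leq G_{R_s}$. The charts of an atlas are the pairs $(s_i, P)$ with $\Phi_i$-parabolic $P$.

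\begin{lemma} \label{propagate}
	Fix an atlas and a chart $(t, Q)$ over $K$. There are a tower $Y$, finitely many charts $(r_j, P_j)$ of the atlas, and morphisms
	\[
		\pi \colon Y \to U_Q(K^{(t^\infty)}), \qquad \pi_j \colon Y \to U_{P_j}(K^{(r_j^\infty)})
	\]
	such that $\widehat \pi$ is surjective and $\tau_{t, Q} \circ \widehat \pi = \prod_j \tau_{r_j, P_j} \circ \widehat \pi_j$ for every coherent family.
\end{lemma}
\begin{proof}
	Such expressions can be substituted into each other using fiber products of towers. So by lemma \ref{coloc}(2) the claim is local on $\D(t)$. Locally a pinning containing $Q$ is obtained from a pinning of the atlas by a chain of the following moves $\Phi \mapsto \Phi'$: passing to a smaller pinning, passing to a larger one, and conjugating by an element of some $U_\alpha$. This follows from the conjugacy of maximal pinnings and the Gauss decomposition over local rings.

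	For these three moves let $V \leq \mathbb R \Phi'$ be respectively $0$, the kernel of $\mathbb R \Phi' \to \mathbb R \Phi$, and the line corresponding to $\alpha$. Then $V$ contains no component of $\Phi'$. Every root subgroup of $\Phi'$ with the root outside $V$ lies in the unipotent radical of a subgroup that is both $\Phi$-parabolic and $\Phi'$-parabolic. A coherent family defines a homomorphism on $\St_{\Phi'}(I_t)$, so (\ref{elim}) expresses its values on the remaining root subgroups through these ones. Induction on the length of the chain finishes the proof.
\end{proof}

\begin{prop} \label{lifts}
	Let $K$ be an LG-ring and $\Phi$ be a pinning over $K$. There is a coherent family over $R$ with values in $\St_\Phi(R)$ such that
	\begin{itemize}
		\item $\tau_{s, P}$ lifts the canonical homomorphism $U_P(I_s) \to G(R)$;
		\item $\tau_{1, P}$ is the inclusion if $P$ is $\Phi$-parabolic;
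		\item $\tau_{s, \up g P}(\up g u) = \up g{\tau_{s, P}(u)}$ for all $g \in G(R)$.
	\end{itemize}
\end{prop}
\begin{proof}
	First suppose that $P$ has a frame $(\Phi', P', h)$ over $R_s$. By theorem \ref{excision} the homomorphism $\sigma_P$ for $B = I_s \rtimes R_s$ maps $U_P(I_s)$ to $\St_\Phi(I_s)$. Let $\tau_{s, P}$ be its composition with $\St_\Phi(I_s) \to \St_\Phi(R)$.

	More explicitly, $\St_\Phi(I_s) \to \St_{\Phi'}(I_s)$ is an isomorphism by lemma \ref{refine} and theorem \ref{excision}. The element $\sigma_P(\up h u)$ is obtained from $u \in U_{P'}(I_s)$ by the inverse isomorphism followed by the action of $h$. For $\D(t) \subseteq \D(s)$ the homomorphism $\St_\Phi(I_t) \to \St_\Phi(I_s)$ commutes with the action of $\St_\Phi(R_s)$, as can be checked on the generators from lemma \ref{generation}(1). So the construction is compatible with shrinking $\D(s)$.

	The natural homomorphism $\sigma_P$ is determined by its value at the universal point of $U_P$. For two frames these values agree at every prime ideal by lemma \ref{frames}. Since $\St_\Phi$ commutes with direct limits, they agree on a neighborhood of every prime ideal. So $\tau_{s, P}$ is independent of the frame by lemma \ref{coloc}(2).

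	An element $x \in \St_\Phi(R)$ sends the frame to $(\Phi', P', x h)$, and $l \in L(R)$ sends it to $(\up l{\Phi'}, \up l{P'}, \up l h)$. The homomorphism $\St_\Phi(I_s) \to \St_\Phi(R)$ commutes with both actions. As $G(R) = \E(R)\, L(R)$, the last property holds for charts with frames.

	An arbitrary chart has frames locally by lemma \ref{frames}. The local homomorphisms agree on the intersections. They satisfy the conjugation condition of lemma \ref{glue} by the last property, applied to the images of $v$ in $G(R)$. So they glue to a homomorphism $\tau_{s, P}$. The coherence and the listed properties may be checked locally, where $P \leq Q$ have frames with the same $\Phi'$ and $h$.
\end{proof}

\section{Locally isotropic Steinberg groups}

\subsection{Steinberg extensions}

Let $X \to G(K)$ be a crossed module with the image $\E_G(K)$. A \textit{lift} on a chart $(s, P)$ is a germ of homomorphisms $U_P(K^{(s^\infty)}) \to X$ over $G(K)$. We call $X$ a \textit{Steinberg extension} if it is equipped with lifts $\sigma_{s, P}$ on all charts over $K$ such that the equality of germs
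\begin{equation} \label{axiom}
	\sigma_{t, Q}(u) = \up g{\sigma_{s, P}\bigl( \up{g^{-1}} u \bigr)}
\end{equation}
holds whenever $g \in G(K)$, $\D(t) \subseteq \D(s)$, and $\up g P \leq Q$ over $K_t$. Morphisms are $G(K)$-equivariant homomorphisms over $G(K)$ preserving the lifts. The \textit{Steinberg group} $\St_G(K)$ is the initial Steinberg extension, if there is one.

For a homomorphism $K \to K'$ the pullback of a Steinberg extension along $\E_G(K) \to \E_G(K')$ is again a Steinberg extension. So the crossed module $\St_G$ is functorial on the category of those $K$-algebras for which it exists.

The existence is not formal, because the levels of the lifts could depend on $X$. To bound them, let $K$ be an LG-ring and fix a chart $(s, P)$ together with its pinning. For large $n$ the cocharacter $\lambda_P$ gives a homomorphism $\Gm(K^{(s^n)}) \to \E_G(K)$, by (E) and lemmas \ref{generation}(3) and \ref{transfer}(1). Apply lemma \ref{weights} to $a = s^n$, and let $\Lambda \leq \Gm(K^{(s^n)})$ be generated by preimages of the finitely many units from that lemma. We call such $\Lambda$ a \textit{test group}. There are arbitrarily deep test groups.

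For large $n'$ the group $N = U_P(K^{(s^{n'})})$ is weighted and the homomorphism $\iota \colon N \to \E_G(K)$ is $\Lambda$-equivariant. The weights are positive, so the tower $U_P(K^{(s^\infty)})$ is isomorphic to the tower with all terms $N$ and all structure maps $\sca s$. In these terms a representative of level $j$ of a lift is a homomorphism $N \to X$ over $\iota \circ \sca s^j$.

\begin{lemma} \label{level}
	There is a number $k$, independent of the crossed module $X$, such that the following holds.
	\begin{enumerate}
		\item Every $\Lambda$-equivariant lift has a $\Lambda$-equivariant representative of level $k$.
		\item If a $\Lambda$-invariant homomorphism from $N$ to an abelian group is killed by a power of $\sca s$, then it is killed by $\sca s^k$. In particular, two $\Lambda$-equivariant representatives of level $j$ of the same lift agree on level $j + k$.
		\item If $\D(s)$ contains no small maximal ideals, then there is exactly one $\Lambda$-equivariant lift.
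	\end{enumerate}
	The same $\Lambda$, $n'$, and $k$ work over every unital $K$-algebra.
\end{lemma}
\begin{proof}
	By lemma \ref{weights} we have $\sca s^k = \sca s^{k + 1} c$ on $\mathcal H^1$ and $\mathcal H^2$ for some $k$ and $c$, with $c = 0$ in the case (3). This identity holds for all weighted groups over $K$, including those over $K$-algebras. It gives (2).

	The group $\Lambda$ fixes $Z = \Ker(X \to G(K))$, since it maps to the image of $X$. So $\iota^* X$ has a class $\xi \in \mathcal H^2(N, Z)$, and (3) follows.

	As $\Lambda$ is finitely generated, an equivariant lift has an equivariant representative $\sigma$ of some level $j \geq k$. Then $\sca s^j \xi = 0$, so $\sca s^k \xi = 0$. Thus there is an equivariant homomorphism $\tau \colon N \to X$ over $\iota \circ \sca s^k$. Write $\sigma = (\tau \circ \sca s^{j - k})\, \chi$ with $\chi \in \mathcal H^1(N, Z)$ and put $\chi' = c^{j - k} \chi$. Then $\sigma \circ \sca s^k = (\tau \chi') \circ \sca s^j$, so $\tau \chi'$ is the representative required in (1).
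\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{main}
	Let $K$ be an LG-ring and $G$ be a reductive group scheme over $K$ of local isotropic rank at least $2$. Then the Steinberg group $\St_G(K)$ exists. It is a crossed module over $G(K)$ with the image $\E_G(K)$, so $\mathrm K_2^G(K)$ is central. This crossed module is functorial on the $K$-algebras that are LG-rings, and it has the following properties.
	\begin{enumerate}
		\item For every isotropic pinning $\Phi$ of $G$ of rank at least $2$ there is a canonical isomorphism $\St_\Phi(K) \cong \St_G(K)$ of crossed modules.
		\item For every atlas the group $\St_G(K)$ is generated by the values of arbitrary representatives of the lifts on the charts of this atlas.
		\item The functor $\St_G$ commutes with direct limits.
		\item If $K$ has no small maximal ideals, then $\St_G(K)$ is the universal central extension of $\E_G(K)$.
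	\end{enumerate}
\end{theorem}
\begin{proof}
	Let us check that Steinberg extensions have arbitrary products. Let $X$ be the fiber product of a family of them over $\E_G(K)$. Choose a test group for every chart. The given lifts are equivariant under it by (\ref{axiom}). By lemma \ref{level}(1) they are the components of an equivariant lift $\sigma_{s, P}$ to $X$. By lemma \ref{level}(2),
	\begin{itemize}
		\item[$(*)$] two lifts to $X$ with the same components coincide if both are equivariant under a common test group.
	\end{itemize}
	Deep elements of $M_P$ commute with the chosen test group, so $\sigma_{s, P}$ is equivariant under them by $(*)$. It is also equivariant under deep elements of $U_P$, being a homomorphism to a crossed module. Hence it is equivariant under deep elements of $P$. In the situation of (\ref{axiom}) the cocharacter $\lambda_Q$ lies in both $Q$ and $\up g P$. So both sides of (\ref{axiom}) are equivariant under a sufficiently deep test group of $(t, Q)$, and they are equal by $(*)$. The same property $(*)$ shows that a family of morphisms to the factors gives a morphism to $X$.

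	A $G(K)$-invariant subgroup of a Steinberg extension in which all lifts take values is again a Steinberg extension by (E). So equalizers exist, and every object has a subobject of cardinality at most $\max(|K|, \aleph_0)$. By Freyd's theorem \cite[V.6, theorem 1]{maclane} there is an initial object.

	(1) The group $\St_\Phi(K)$ is a crossed module by lemma \ref{gauss}, and its image is $\E_G(K)$ by (E). Compose the family from proposition \ref{lifts} with $\St_\Phi(R) \to \St_\Phi(K)^\omega$ and restrict it to the charts over $K$. On the charts of the atlas $(1, \Phi)$ it is induced by germs. By lemmas \ref{propagate} and \ref{transfer}(2) the same holds on all charts. By lemma \ref{transfer}(1) these germs make $\St_\Phi(K)$ a Steinberg extension.

	Let $X$ be any Steinberg extension. Its lifts on the charts of the atlas $(1, \Phi)$ are ordinary homomorphisms $U_P(K) \to X$. They define a homomorphism $\St_\Phi(K) \to X$, which is the only possible morphism. It is $L(K)$-equivariant by (\ref{axiom}), hence equivariant under $G(K) = \E(K)\, L(K)$. It preserves all lifts by lemmas \ref{propagate} and \ref{transfer}(1). So $\St_\Phi(K)$ is initial.

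	(2) Let $X' \leq X = \St_G(K)$ be the subgroup generated by these values. All lifts take values in $X'$ by lemmas \ref{propagate} and \ref{transfer}(1), and hence in every $\up g{X'}$ by (\ref{axiom}). The group $X'$ maps onto $\E_G(K)$, so it contains $[X, X]$. Take an equivariant representative of level $k$ of some lift. Its composition with $X \to X / \up g{X'}$ is a $\Lambda$-invariant homomorphism with the trivial germ. By lemma \ref{level}(2) it vanishes on level $2 k$, independently of $g$. So $\bigcap_g \up g{X'}$ is a Steinberg extension, and it equals $X$ because $X$ is initial.

	(3) Let $K = \varinjlim_j K_j$ for LG-rings $K_j$ over which $G$ is defined. A given chart or instance of (\ref{axiom}) is defined over some $K_0$, and we choose the data of lemma \ref{level} over $K_0$. Take equivariant representatives of the lifts over the LG-ring $\prod_{j \geq 0} K_j$, restrict them to the $j$-th factor, and project to $\St_G(K_j)$. We get equivariant representatives over all $K_j$ satisfying the given instance of (\ref{axiom}) on a common level. By lemma \ref{level}(2) they are compatible with the transition maps on a common level. So $\varinjlim_j \St_G(K_j)$ is a Steinberg extension.

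	Any Steinberg extension $X$ over $K$ pulls back to all $K_j$. This gives a homomorphism $\varinjlim_j \St_G(K_j) \to X$, the only possible morphism. It preserves the lifts over each $K_j$, and on a common level by lemma \ref{level}(2) again. So the direct limit is initial.

	(4) By lemma \ref{level}(3) every crossed module with the image $\E_G(K)$ has unique equivariant lifts. The argument for products, with lemma \ref{level}(3) in place of $(*)$, shows that they satisfy (\ref{axiom}). So $\St_G(K)$ is initial among all such crossed modules. The group $\E_G(K)$ is perfect by (E), since $\sca s^k$ kills $\mathcal H^1(N, Z)$ for all $Z$. Hence this initial object is its universal central extension.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{prop} \label{rank-three}
	Let $K$ be any ring and $G$ be of local isotropic rank at least $3$. Then the abstract Steinberg group from \cite{st1, st2} is the initial Steinberg extension.
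\end{prop}
\begin{proof}
	We evaluate the objects of \cite{st1} at $K$, so they become objects of $\mathrm{Ex}(\mathrm{Ind}(\mathrm{Pro}(\mathbf{Set})))$. The following facts are needed.
	\begin{itemize}
		\item For a pinning $\Phi$ of rank at least $3$ over $K_s$ the colimit $\mathcal S_{s, \Phi}$ of the groups $U_P(K^{(s^\infty)})$ is a perfect crossed module over $G(K)$. The action factors through the points of $G$ over the formal localization at $s$, whose root elements act by the commutator formula \cite[lemmas 10, 12 and proposition 3]{st1}.
		\item The colimit $\mathcal S$ of these crossed modules over a covering and its intersections is independent of the covering, and it receives a homomorphism from every $\mathcal S_{s, \Phi}$ \cite[theorem 1]{st1}.
		\item The object $\mathcal S$ lies in $\mathrm{Ex}(\mathrm{Ind}(\mathbf{Set}))$ \cite{st2}. The abstract Steinberg group $X$ is its evaluation, i.e. the universal set with a morphism from $\mathcal S$. It is a perfect crossed module with the image $\E_G(K)$ \cite[theorem 2]{st1}.
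		\item A homomorphism over $G(K)$ from a perfect crossed module to any crossed module is unique and equivariant \cite[lemma 9]{st1}.
	\end{itemize}

	Restricting $\mathcal S_{s, \Phi} \to X$ to $U_P(K^{(s^\infty)})$ we get a lift. By the last fact these lifts are compatible with shrinking $\D(s)$, with enlarging $\Phi$, and with conjugation by $G(K)$. If $c \in P(K_s)$ is a root element, then its action on $\mathcal S_{s, \Phi}$ gives an isomorphism $\mathcal S_{s, \up c \Phi} \to \mathcal S_{s, \Phi}$ over $G(K)$ that is identical on $U_P(K^{(s^\infty)})$. So $\Phi$ and $\up c \Phi$ give the same lift. Over a local ring the maximal split tori of $P$ are conjugate by products of such root elements. Hence the lift is independent of $\Phi$.

	Every chart locally comes from a pinning of rank at least $3$. The local lifts glue by lemmas \ref{glue} and \ref{transfer}(2), where the conjugation condition follows from the first and the last facts. The axiom (\ref{axiom}) is local, and locally $\up g P \leq Q$ belong to one pinning. So $X$ is a Steinberg extension.

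	The lifts of any Steinberg extension $X'$ define homomorphisms $\mathcal S_{s, \Phi} \to X'$. By the last fact they are equivariant and compatible, so they give $\mathcal S \to X'$ and then $X \to X'$. By the same fact this homomorphism is unique, equivariant, and preserves the lifts.
\end{proof}

The crossed module structure on $\St_G(K) \to G(K)$ is unique if $\St_G(K)$ is perfect \cite[lemma 9]{st1}, and obviously also if $G(K) = \E_G(K)$. In general it is not.

\begin{prop} \label{non-unique}
	For $K = \mathbb Z / 4$ and $G = \mathrm{PGSp}_4$ the homomorphism $\St_G(K) \to G(K)$ has at least two crossed module structures.
\end{prop}
\begin{proof}
	By theorem \ref{main}(1) the group $X = \St_G(K)$ is the usual Steinberg group of type $\mathsf C_2$. It is a central extension of a finite group, so $[X, X]$ is finite by Schur's theorem. It is generated by finitely many elements of finite order, so $X$ is finite. The kernel $Z$ of $X \to G(K)$ maps onto $\{\pm 1\} \leq \mathrm{Sp}_4(K)$ and thus has even order.

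	The similitude factor gives a surjection $\chi \colon G(K) \to K^\times \cong \mathbb Z / 2$ with the kernel $\E_G(K)$. So $G(K)$ acts on $Z$ through a group of order $2$, and it fixes some $\zeta \in Z$ of order $2$. The sign on $G(\mathbb F_2) \cong \mathrm S_6$ gives a $G(K)$-invariant surjection $\mathrm{sgn} \colon X \to \mathbb Z / 2$ vanishing on $Z$. Then
	\[
		g * x = \zeta^{\chi(g)\, \mathrm{sgn}(x)}\, \up g x
	\]
	is another action of $G(K)$ on $X$ by automorphisms. It agrees with the original one for $g \in \E_G(K)$ and modulo $Z$, so it is also a crossed module structure.
\end{proof}

\end{document}
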